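\documentclass[acmsmall,nonacm]{acmart}

\setcopyright{none}
\usepackage{mathtools}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\At}{\mathsf{At}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\diabind}[3]{#1 \Diamond\lceil #2: #3\rceil}

\begin{document}

\title[A Short Proof of the Probabilistic van Benthem Theorem]{A Short Proof of the van Benthem Theorem\\ for Quantitative Probabilistic Modal Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Formulas of quantitative probabilistic modal logic are non-expansive
  with respect to behavioural distance. Wild, Schr\"oder, Pattinson and
  K\"onig proved a converse in the style of van Benthem's theorem: every
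  non-expansive formula of rank~$n$ in quantitative probabilistic
  first-order logic can be approximated, uniformly across all models, by
  modal formulas of rank at most~$3^n$. We give a short, self-contained
  proof of this theorem. It rests on two observations: splitting every
  state into many copies makes equality negligible, and rounding
  constants to a grid leaves only finitely many modal normal forms of
  each rank. The proof lowers the bound from~$3^n$ to the optimal
  value~$n$, and it applies unchanged over finite models.
\end{abstract}

\maketitle

\section{Introduction}

States of probabilistic transition systems are commonly compared by a
\emph{behavioural distance}, which measures how far they are from being
bisimilar. The matching modal logic has truth values in $[0,1]$ and a
modality that takes expected values~\cite{BW05}. Its formulas are
\emph{bisimulation-invariant} in the sense that their truth values at
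two states differ by at most the distance of these states. Van
Benthem's theorem~\cite{Benthem76} says that classical modal logic
expresses all bisimulation-invariant first-order properties. Wild,
Schr\"oder, Pattinson and K\"onig~\cite{WSPK18,WSPK19} established the
probabilistic counterpart:
\begin{quotation}
  \emph{a bisimulation-invariant probabilistic first-order formula of
    rank at most~$n$ is a uniform limit of modal formulas of rank at
    most~$3^n$.}
\end{quotation}

Their proof has two halves. One shows that the formula depends only on
behaviour up to a bounded depth. It uses Gaifman neighbourhoods, a
probabilistic Ehrenfeucht-Fra\"iss\'e game and unravelling. The other
shows that non-expansive properties of bounded depth are modally
approximable. It identifies four pseudometrics, proves total
boundedness and density along with them using Kantorovich-Rubinstein
duality and versions of the Arzel\`a-Ascoli and Stone-Weierstra\ss{}
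theorems, and obtains uniformity from a final coalgebra.

We replace each half by a direct argument.
\begin{itemize}
\item \emph{Dilution.} Splitting each state into~$N$ equally likely
  copies preserves behaviour. Afterwards, a random successor equals a
  given state with probability at most~$1/N$. Since the connectives do
  not amplify errors, a formula can hardly detect a transition between
  two states that it has already named. One induction on formulas turns
  this into the statement that an invariant formula of rank~$n$ sees
  only~$n$ steps.
\item \emph{Finite normal forms.} We write down a finite set of modal
  formulas of rank at most~$n$, with constants from a grid. The
  approximant is a disjunction of characteristic formulas, one for each
  state of each model. As in the two-valued case, only finitely many
  different disjuncts occur, so uniformity is automatic.
\end{itemize}
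Of the tools listed above we keep only the duality, in its discrete
form, and we include its short proof. No result from the literature is
assumed beyond elementary analysis.

The argument yields modal rank~$n$ in place of~$3^n$. This contrasts
with the classical theorem, where an exponential increase is
unavoidable~\cite{Otto04}. All our constructions preserve finiteness, so
we also obtain the analogue of Rosen's finite-model
theorem~\cite{Rosen97}, which was left open in~\cite{WSPK18}.

Sections~\ref{sec:logics} and~\ref{sec:games} recall the logics and the
distance. Section~\ref{sec:approx} treats normal forms and
Section~\ref{sec:locality} dilution. Section~\ref{sec:main} derives the
theorem, and shows that neither the rank bound nor the use of
approximation can be improved.

\paragraph{Related Work}
The closest work is~\cite{WSPK18,WSPK19}, from which we take all
definitions in Section~\ref{sec:logics} and the bisimulation game. We
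also keep its division of the problem into locality and approximation,
which goes back to Otto~\cite{Otto04} via the fuzzy
case~\cite{WSPK18f}, and its use of duality to pass between formulas and
couplings. Wild and Schr\"oder~\cite{WS21} generalize the theorem to
coalgebras; our dilution argument is specific to probabilities and does
not replace their result. We have not been able to consult Wild's
thesis~\cite{WildThesis} on this subject, and claim no priority over it.

Several of our ingredients are familiar from other settings. Multiplying
successors is a standard device in modal model theory
(e.g.~\cite{JW96}), and disregarding coincidences between random
elements is standard in probability logic~\cite{Keisler85}. Our normal
forms are a quantitative version of those of Fine~\cite{Fine75}, and
Lemma~\ref{lem:approx} is McShane's formula for Lipschitz
extensions~\cite{McShane34} with rounded constants. Formulas witnessing
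the distance of a given pair of states have been built from
non-expansive functions by means of lattice operations and shifts
in~\cite{BW05,RB23,TBBKR26}. General quantitative Hennessy-Milner
theorems based on density appear in~\cite{KM18,FGHNSW23}.

\section{Quantitative Probabilistic Logics}\label{sec:logics}

Fix a set~$\At$ of \emph{atoms}. A \emph{model}~$\CA$ has a set~$A$ of
\emph{states}, a map $p\colon A\to[0,1]$ for each $p\in\At$, and a map
$\pi\colon A\times A\to[0,1]$ such that each $\pi_a=\pi(a,\cdot\,)$ has
total weight~$0$ or~$1$. In the first case~$a$ is \emph{terminating}.
In the second case~$a$ is \emph{transient}, and~$\pi_a$ is a probability
distribution with countable support. All integrals below are countable
sums. A state always comes with its model, which we indicate by a
subscript where needed.

\emph{Modal formulas} are given by
\[
  \psi::= c\mid p\mid\psi\ominus c\mid\neg\psi\mid\psi\land\psi\mid\Diamond\psi
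  \qquad(c\in\mathbb{Q}\cap[0,1],\ p\in\At).
\]
They take values $\psi(a)\in[0,1]$. Constants and atoms have the evident
values, $\land$ is minimum, and
\[
  (\psi\ominus c)(a)=\max(\psi(a)-c,0),\qquad
  (\neg\psi)(a)=1-\psi(a),\qquad
  (\Diamond\psi)(a)=\textstyle\int\psi\dif\pi_a.
\]
Maximum~$\lor$ is definable as usual. For rational $c\in[-1,1]$, we
write $[\psi+c]$ for $\psi\ominus(-c)$ if $c\le0$, and for
$\neg(\neg\psi\ominus c)$ if $c>0$. Its value at~$a$ is $\psi(a)+c$,
clipped to $[0,1]$.

\emph{First-order formulas} are given by
\[
  \phi::= c\mid p(x)\mid x=y\mid\phi\ominus c\mid\neg\phi\mid\phi\land\phi
  \mid\exists x.\,\phi\mid\diabind{x}{y}{\phi}.
\]
Equality has values in $\{0,1\}$, and~$\exists$ takes the supremum over
all states. The last construct binds~$y$ and averages over the
successors of~$x$: for $\bar a=(a_1,\dots,a_m)$,
\[
  (\diabind{x_j}{y}{\phi(x_1,\dots,x_m,y)})(\bar a)
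  =\textstyle\int\phi(\bar a,\cdot\,)\dif\pi_{a_j}.
\]
In both logics, the \emph{rank} of a formula is the nesting depth
of~$\Diamond$, $\exists$ and atoms. Thus, as in~\cite{WSPK18}, atoms
have rank~$1$, while constants and equalities have rank~$0$. Modal
formulas translate into first-order formulas of the same rank by reading
$p$ as $p(x)$ and $\Diamond\psi$ as $\diabind{x}{y}{\psi(y)}$.

\section{Behavioural Distance and Games}\label{sec:games}

A \emph{coupling} of distributions~$\alpha$ on~$A$ and~$\beta$ on~$B$ is
a distribution on $A\times B$ with marginals~$\alpha$ and~$\beta$.

\begin{defn}[Bisimulation game~\cite{WSPK18}]
  The game on models $\CA,\CB$ is played by a duplicator~$D$ and a
  spoiler~$S$. In a configuration
  $(a,b,\epsilon)\in A\times B\times[0,1]$, the first applicable rule
  is used:
  \begin{enumerate}
  \item If $|p(a)-p(b)|>\epsilon$ for some atom~$p$, then~$S$ wins.
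  \item If $\epsilon=1$ or both states are terminating, then~$D$ wins.
  \item If exactly one state is terminating, then~$S$ wins.
  \item Otherwise, $D$ chooses a coupling~$\mu$ of $\pi_a,\pi_b$ and a
    map $\epsilon'\colon A\times B\to[0,1]$ with
    $\int\epsilon'\dif\mu\le\epsilon$. Then~$S$ chooses $(a',b')$ with
    $\mu(a',b')>0$, and play continues from
    $(a',b',\epsilon'(a',b'))$.
  \end{enumerate}
  Infinite plays are won by~$D$. The \emph{game distance} $d^G(a,b)$ is
  the infimum of all~$\epsilon$ such that~$D$ wins from
  $(a,b,\epsilon)$. A formula $\phi(x)$ is \emph{bisimulation-invariant}
  if
  \[
    |\phi_\CA(a)-\phi_\CB(b)|\le d^G(a,b)
  \]
  for all models $\CA,\CB$ and all $a\in A$, $b\in B$.
\end{defn}

\noindent The wording in~\cite{WSPK18} can also be read as giving
rule~(2) priority over rule~(1). This only helps~$D$, and the proof of
the main theorem uses only upper bounds on~$d^G$, so it covers both
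readings. We first record the usual fact that morphisms preserve
behaviour.

\begin{lem}\label{lem:copy}
  Let $U\subseteq B$ be closed under successors in~$\CB$. Let
  $h\colon U\to A$ preserve the values of atoms and satisfy
  $\pi_{h(u)}(a')=\sum_{h(u')=a'}\pi_u(u')$ for all $u\in U$, $a'\in A$.
  Then $d^G(u,h(u))=0$ for all $u\in U$.
\end{lem}
\begin{proof}
  The states~$u$ and~$h(u)$ are both terminating or both transient. In
  the latter case~$D$ plays $\mu(u',h(u'))=\pi_u(u')$ and $\epsilon'=0$.
  All configurations then have the form $(u,h(u),0)$, so she never
  loses.
\end{proof}

\noindent From now on we fix $n\ge0$. To cut off behaviour at a given
depth, we attach a clock to each state.

\begin{defn}[Clocked model]
  The model~$\CA^\circ$ has states $(a,k)$ with $a\in A$ and
  $k\in\{0,\dots,n,\infty\}$. The states $(a,0)$ are terminating and
  give all atoms the value~$0$. For $k>0$ we put
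  \[
    p(a,k)=p(a),\qquad \pi\bigl((a,k),(a',k-1)\bigr)=\pi(a,a'),
  \]
  where $\infty-1=\infty$. There are no other transitions.
\end{defn}

\section{Modal Approximation at Finite Depth}\label{sec:approx}

In this section we fix a finite set $P\subseteq\At$ and a mesh
$\delta=1/M$, where~$M$ is a positive integer.

\begin{defn}[Normal forms]
  We define finite sets~$\Gamma_k$ of \emph{tests} and~$\Psi_k$ of
  \emph{normal forms}, all of rank at most~$k$. Put $\Gamma_0=\{0,1\}$.
  A \emph{$k$-clause} is a formula
  \[
    \textstyle\bigwedge_{\gamma\in\Gamma_k}[\gamma+c_\gamma]
    \qquad\text{with all } c_\gamma\in\delta\mathbb{Z}\cap[-1,1].
  \]
  The set~$\Psi_k$ contains one disjunction for each set of $k$-clauses
  (the empty disjunction is~$0$), and
  \[
    \Gamma_{k+1}=\{p,\neg p\mid p\in P\}\cup
    \{\Diamond\psi,\neg\Diamond\psi\mid\psi\in\Psi_k\}.
  \]
  For states $a,b$ of arbitrary models, put
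  \[
    e_k(a,b)=\max_{\gamma\in\Gamma_k}|\gamma(a)-\gamma(b)|
    =\max_{\gamma\in\Gamma_k}\bigl(\gamma(a)-\gamma(b)\bigr).
  \]
\end{defn}
\noindent The two maxima agree because~$\Gamma_k$ is closed under
negation up to equivalence. Clearly, $e_k$ is a pseudometric bounded
by~$1$.

\begin{lem}[Approximation]\label{lem:approx}
  Let~$X$ be a class of states, possibly from different models, and let
  $\eta\ge0$. If $f\colon X\to[0,1]$ satisfies
  $f(a)-f(b)\le e_k(a,b)+\eta$ for all $a,b\in X$, then some
  $\psi\in\Psi_k$ satisfies $f-\delta\le\psi\le f+\eta$ on~$X$.
\end{lem}
\begin{proof}
  For $a\in X$, let~$\chi_a$ be the $k$-clause in which~$c_\gamma$ is
  $f(a)-\gamma(a)$ rounded down to a multiple of~$\delta$. Then
  $\chi_a(a)\ge f(a)-\delta$. Given $b\in X$, choose
  $\gamma\in\Gamma_k$ with $\gamma(a)-\gamma(b)=e_k(a,b)$. Then
  \[
    \gamma(b)+c_\gamma\le f(a)-e_k(a,b)\le f(b)+\eta,
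  \]
  and since the right-hand side is non-negative,
  $\chi_a(b)\le f(b)+\eta$. There are only finitely many $k$-clauses, so
  we can take $\psi=\bigvee_{a\in X}\chi_a\in\Psi_k$.
\end{proof}

\noindent To relate~$e_k$ to the game, we need couplings. They come from
the following textbook fact. For completeness we give the standard proof
by cyclical monotonicity (cf.~\cite[Chapter~5]{Villani09}).

\begin{lem}[Discrete Kantorovich-Rubinstein duality]\label{lem:duality}
  Let $e\le1$ be a pseudometric on a countable set~$X$, and let
  $\alpha,\beta$ be distributions on~$X$. There are a coupling~$\mu$ of
  $\alpha,\beta$ and a map $f\colon X\to[0,1]$ such that
  $f(x)-f(y)\le e(x,y)$ for all $x,y$, and
  $\int e\dif\mu=\int f\dif\alpha-\int f\dif\beta$.
\end{lem}
\begin{proof}
  Let~$\mu$ be a coupling that minimizes $\int e\dif\mu$. One exists: a
  minimizing sequence has a pointwise convergent subsequence, whose
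  limit is a coupling by dominated convergence and is optimal by Fatou's
  lemma. Put
  \[
    f(z)=\inf\ \textstyle\sum_{i=1}^r\bigl(e(x_{i+1},y_i)-e(x_i,y_i)\bigr),
    \qquad\text{where } x_{r+1}=z,
  \]
  the infimum ranging over all non-empty sequences
  $(x_1,y_1),\dots,(x_r,y_r)$ in the support of~$\mu$. With~$x_1$ in
  place of~$z$, such a sum is non-negative, as otherwise moving a small
  mass from each $(x_i,y_i)$ to $(x_{i+1},y_i)$ would give a cheaper
  coupling. Hence every sum is at least~$-1$, and~$f$ is real-valued.
  As an infimum of non-expansive functions of~$z$, it is non-expansive.
  If $\mu(x,y)>0$, then appending $(x,y)$ to the sequences shows
  $f(y)\le f(x)-e(x,y)$. So $f(x)-f(y)=e(x,y)$ on the support of~$\mu$.
  Subtract $\inf f$ to get values in $[0,1]$, and integrate.
\end{proof}

\begin{lem}\label{lem:game}
  Let $\CA,\CB$ be models in which all atoms outside~$P$ are
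  identically~$0$. For $a\in A$, $b\in B$ and $k\le n$, we have in
  $\CA^\circ,\CB^\circ$ that
  \[
    d^G\bigl((a,k),(b,k)\bigr)\le e_k(a,b)+k\delta.
  \]
\end{lem}
\begin{proof}
  Put $\epsilon_k=\min(1,e_k+k\delta)$. We show by induction on~$k$
  that~$D$ wins from $((a,k),(b,k),\epsilon_k(a,b))$. For $k=0$, both
  states are terminating and agree on all atoms.

  For the step to $k+1$, we may assume $\epsilon_{k+1}(a,b)<1$. The
  condition on atoms holds because $P\subseteq\Gamma_{k+1}$. The clause
  with all $c_\gamma=1$ is constantly~$1$, so~$\Gamma_{k+1}$ contains a
  formula equivalent to~$\Diamond1$. As $e_{k+1}(a,b)<1$, the states
  $a,b$ are therefore both terminating, in which case~$D$ wins, or both
  transient.

  In the latter case, let~$X$ be the disjoint union of the supports
  of~$\pi_a$ and~$\pi_b$. Lemma~\ref{lem:duality}, applied to
  $e_k,\pi_a,\pi_b$, gives~$\mu$ and~$f$. Lemma~\ref{lem:approx} with
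  $\eta=0$ gives $\psi\in\Psi_k$ with $f-\delta\le\psi\le f$ on~$X$.
  Thus
  \[
    \textstyle\int e_k\dif\mu=\int f\dif\pi_a-\int f\dif\pi_b
    \le(\Diamond\psi)(a)+\delta-(\Diamond\psi)(b)\le e_{k+1}(a,b)+\delta,
  \]
  and so $\int\epsilon_k\dif\mu\le\epsilon_{k+1}(a,b)$. Hence~$D$ can
  play~$\mu$ and~$\epsilon_k$ on the states with clock~$k$, and then
  wins by induction.
\end{proof}

\section{Locality}\label{sec:locality}

We now show that an invariant formula of rank at most~$n$ does not
notice when the clock is set to~$n$.

\begin{defn}[Diluted model]
  For $N>n$, the model~$\CA^\circ_N$ has states $(a,k,i)$, where $(a,k)$
  is a state of~$\CA^\circ$ and $i\in\{1,\dots,N\}$ is a \emph{colour}.
  Atoms ignore the colour, and a transition is a transition
  of~$\CA^\circ$ together with a uniformly random new colour:
  \[
    p(a,k,i)=p(a,k),\qquad
    \pi\bigl((a,k,i),(a',k',i')\bigr)=\tfrac1N\,\pi\bigl((a,k),(a',k')\bigr).
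  \]
  For $m$-tuples $\bar u,\bar v$ of states of~$\CA^\circ_N$, we write
  $\bar u\sim_r\bar v$ if for all $j,l\le m$,
  \begin{enumerate}
  \item $u_j=u_l$ iff $v_j=v_l$; and
  \item $u_j$ and~$v_j$ have the same first component, and their clocks
    $k,k'$ satisfy $\min(k,r)=\min(k',r)$.
  \end{enumerate}
\end{defn}

\begin{lem}[Dilution]\label{lem:dilution}
  Let $\theta(x_1,\dots,x_m)$ be a first-order formula of rank at
  most~$r$, where $m+r\le n+1$. If $\bar u\sim_r\bar v$
  in~$\CA^\circ_N$, then
  \[
    |\theta(\bar u)-\theta(\bar v)|\le 2nr/N.
  \]
\end{lem}
\begin{proof}
  Induction on the length of~$\theta$. For constants and equalities the
  two values agree. The connectives $\ominus,\neg,\land$ preserve the
  bound. In the remaining cases we have $r\ge1$, so $m\le n<N$,
  and~$u_j$ has clock~$0$ iff~$v_j$ does. In particular, the values of
  $p(x_j)$ agree.

  Let $\theta=\exists y.\,\theta'$. For each state~$w$ there is a
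  state~$w'$ with $\bar uw\sim_{r-1}\bar vw'$: if $w=u_j$ for some~$j$,
  take $w'=v_j$, and otherwise give~$w$ a colour that does not occur
  in~$\bar v$. The same holds with $\bar u,\bar v$ exchanged. By
  induction, the two suprema differ by at most $2n(r-1)/N$.

  Let $\theta=\diabind{x_j}{y}{\theta'}$, with $u_j=(a,k,i)$ and
  $v_j=(a,k',i')$. If $k=k'=0$ or~$a$ is terminating, both values
  are~$0$. Otherwise draw~$a'$ from~$\pi_a$ and, independently, a
  uniformly random colour~$s$, and put
  \[
    w=(a',k-1,s),\qquad w'=(a',k'-1,s).
  \]
  Then $\theta(\bar u)$ and $\theta(\bar v)$ are the expected values of
  $\theta'(\bar uw)$ and $\theta'(\bar vw')$. The colour~$s$ occurs
  in~$\bar u$ or~$\bar v$ with probability at most $2m/N$, and whenever
  it does not, we have $\bar uw\sim_{r-1}\bar vw'$. By induction, the
  expected values differ by at most $2m/N+2n(r-1)/N\le2nr/N$.
\end{proof}

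\begin{lem}[Locality]\label{lem:local}
  If $\phi(x)$ is bisimulation-invariant and has rank at most~$n$, then
  $\phi_\CA(a)=\phi_{\CA^\circ}(a,n)$ for every state~$a$ of every
  model~$\CA$.
\end{lem}
\begin{proof}
  Lemma~\ref{lem:copy} applies to the map $(a,\infty,i)\mapsto a$ on the
  states of~$\CA^\circ_N$ with clock~$\infty$, and to the map
  $(a,k,i)\mapsto(a,k)$. By invariance,
  \[
    \phi_\CA(a)=\phi_{\CA^\circ_N}(a,\infty,1)
    \qquad\text{and}\qquad
    \phi_{\CA^\circ}(a,n)=\phi_{\CA^\circ_N}(a,n,1).
  \]
  Since $(a,\infty,1)\sim_n(a,n,1)$, these numbers differ by at most
  $2n^2/N$ by Lemma~\ref{lem:dilution}. Let $N\to\infty$.
\end{proof}

\section{The Probabilistic van Benthem Theorem}\label{sec:main}

As $n\le3^n$, the following contains the main theorem of~\cite{WSPK18}.

\begin{thm}[Probabilistic van Benthem theorem]\label{thm:main}
  Let $\phi(x)$ be a bisimulation-invariant first-order formula of rank
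  at most~$n$, and let $\epsilon>0$. Then there is a modal
  formula~$\psi$ of rank at most~$n$ such that
  $|\phi(a)-\psi(a)|\le\epsilon$ for every state~$a$ of every model.
\end{thm}
\begin{proof}
  Let~$P$ be the set of atoms in~$\phi$, and choose
  $\delta=1/M\le\epsilon/(n+1)$. Let~$X$ be the class of all states of
  models in which the atoms outside~$P$ are identically~$0$. For
  $a,b\in X$, Lemma~\ref{lem:local}, invariance and Lemma~\ref{lem:game}
  give
  \[
    \phi(a)-\phi(b)=\phi(a,n)-\phi(b,n)
    \le d^G\bigl((a,n),(b,n)\bigr)\le e_n(a,b)+n\delta.
  \]
  By Lemma~\ref{lem:approx}, some $\psi\in\Psi_n$ satisfies
  $\phi-\delta\le\psi\le\phi+n\delta$ on~$X$. Neither~$\phi$ nor~$\psi$
  mentions atoms outside~$P$, so these inequalities hold in all models.
\end{proof}

\begin{rem}[Finite models]
  If~$\CA$ is finite, then so are~$\CA^\circ$ and~$\CA^\circ_N$. The
  same proof, with~$X$ restricted to finite models, therefore shows that
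  a formula of rank at most~$n$ that is bisimulation-invariant over
  finite models is uniformly approximable over finite models by modal
  formulas of rank at most~$n$.
\end{rem}

\noindent The last two remarks show that Theorem~\ref{thm:main} is
sharp. They use the easy converse: if~$D$ wins from $(a,b,\epsilon)$,
then $|\psi(a)-\psi(b)|\le\epsilon$ for all modal~$\psi$. This follows
by induction on~$\psi$. The only non-trivial case is that
of~$\Diamond\psi$ at transient states with $\epsilon<1$, where a winning
move of~$D$ gives
$|(\Diamond\psi)(a)-(\Diamond\psi)(b)|\le\int\epsilon'\dif\mu\le\epsilon$.

\begin{rem}[The rank bound is optimal]
  Let $n\ge1$, and consider a path $s_n\to\dots\to s_0$ with transition
  probabilities~$1$, all atoms~$0$, and~$s_0$ terminating. By induction,
  a modal formula of rank at most~$r$ has the same value at all~$s_j$
  with $j\ge r$. The invariant formula~$\Diamond^n1$ has rank~$n$, and
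  has value~$1$ at~$s_n$ and~$0$ at~$s_{n-1}$. So every modal formula of
  smaller rank differs from it by at least~$1/2$ at some state.
\end{rem}

\begin{rem}[Approximation is necessary]
  It is asked in~\cite{WSPK18} whether an invariant first-order formula
  is always \emph{equivalent} to a modal formula. It is not. The formula
  $\tau=\neg\Diamond1$ is the indicator of termination, so
  \[
    \phi(x)=\diabind{x}{y}{\diabind{x}{z}{\tfrac12\land\tau(y)\land\tau(z)}}
  \]
  has value $\frac12(\Diamond\tau)(a)^2$ at~$a$. It is invariant,
  because~$\Diamond\tau$ is invariant and $t\mapsto t^2/2$ is
  non-expansive on $[0,1]$. Now let~$a_t$ move with probability~$t$ to a
  terminating state and with probability $1-t$ to a state that loops
  forever, with all atoms~$0$. Modal truth values at these two
  successors do not depend on~$t$, so each $(\Diamond\psi)(a_t)$ is
  affine in~$t$. Hence the value of any modal formula at~$a_t$ is
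  piecewise affine in~$t$, with finitely many pieces, whereas
  $\phi(a_t)=t^2/2$.
\end{rem}

\section{Conclusions}

We have derived the probabilistic van Benthem theorem from an estimate
on diluted models and a finite family of normal forms, with the optimal
rank bound and over both arbitrary and finite models. The linear bound
comes from the fact that dilution makes every individual transition
improbable, which has no counterpart for Kripke models. It would be
interesting to know which other modalities in the coalgebraic framework
of~\cite{WS21} admit such a construction. Our normal forms are very
large, and we leave open how the size of a smallest approximant depends
on~$\phi$ and~$\epsilon$.

\end{document}
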